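\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amsthm,amssymb}

\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Apt}{A_{pt}(C_{J_p})}
\newcommand{\Acc}{A_{cc}(C_{J_p})}
\newcommand{\Afull}{A(C_{J_p})}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\centerline{\bf Critical accumulation sets of Axiom A polynomial skew products:}
\centerline{\bf exact formulas and examples over every hyperbolic base}
\vskip 5mm

{\footnotesize We determine the component-wise accumulation set of the critical set
for every Axiom A polynomial skew product on $\CC^2$, and also the accumulation set of
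the critical points attracted to a given saddle basic set. We show that every repelling
cycle of every hyperbolic polynomial lifts to the whole saddle set of an Axiom A skew
product. This decides, for each base, which equalities can hold among the three
accumulation sets of DeMarco and Hruska. In particular, maps for which all three sets
differ exist exactly in degrees $d\geq 3$.}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The bounded critical orbits of a hyperbolic polynomial accumulate exactly on its
attracting cycles. For an Axiom A polynomial skew product the critical set is infinite,
and DeMarco \& Hruska \cite{dh1} attached to it three nested accumulation sets. They
identified the smallest and the largest. Nakane \cite{n1} found when the middle one
equals the smallest. He left open the description of the middle set, and whether
the three sets can all differ. In this article we settle both problems.

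Let $f(z,w)=(p(z),q_z(w))$ be a polynomial skew product of degree $d\geq2$. We always
assume it is {\it regular}, that is, extends holomorphically to $\PP^2$. We write
$f^n(z,w)=(p^n(z),Q^n_z(w))$. Let $J_p$ and $K_p$ be the Julia set and the filled-in
Julia set of $p$, let $K$ be the set of points with bounded $f$-orbit, and put
$X=J_p\times\CC$. The slice of $T\subset\CC^2$ over $z$ is denoted by $T_z$.
For $Z\subset\CC$ and $Y\subset\CC^2$, put
$$
C_Z=\{(z,w)\in Z\times\CC;\ q_z'(w)=0\},\qquad
A(Y)=\bigcap_{N\geq0}\ovl{\bigcup_{n\geq N}f^n(Y)}.
$$
The {\it pointwise} accumulation set $\Apt$ is the closure of the union of the sets
$A(x)$, $x\in C_{J_p}$. The {\it component-wise} accumulation set $\Acc$ is the closure
of the union of the sets $A(C)$, where $C$ runs over the connected components of
$C_{J_p}$. Thus $\Apt\subset\Acc\subset\Afull$.

Suppose $f$ is Axiom A. The closure $\Lambda$ of the set of saddle periodic points in
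$X$ splits into {\it saddle basic sets} $\Lambda_1,\dots,\Lambda_m$. The stable set
$W^s(\cdot)$ of such a set consists of the points whose orbit tends to it. The unstable
set $W^u(\cdot)$ consists of the points having a prehistory (a backward orbit) which
tends to it. Following \cite{n1}, we put
$$
\Lambda_0=W^u(\Lambda_0)=\emptyset,\quad W^s(\Lambda_0)=X\setminus K,\quad
C_i=C_{J_p}\cap W^s(\Lambda_i),
$$
where $i\in I=\{0,\dots,m\}$. The following results are our starting point.

\begin{known}[\cite{dh1}, Theorem 1.1; see also \cite{dh2}]\label{ThmDH}
If $f$ is Axiom A, then $\Apt=\Lambda$ and $\Afull=W^u(\Lambda)\cap X$.
\end{known}

\begin{known}[\cite{n1}, Theorems 1.1 and 1.5]\label{ThmN}
Let $f$ be Axiom A.\\
$(a)$ $\Acc=\Apt$ if and only if each component of $C_{J_p}$ lies in one $C_i$.\\
$(b)$ If $J_p$ is disconnected and $\Acc=\Afull$, then $\Apt=\Acc$.
\end{known}

Theorem \ref{ThmN} $(a)$ tells when $\Acc\setminus\Lambda$ is empty. Our first result
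computes this set. Let $J_{per}$ be the union of the periodic components of $J_p$ that
are not points. Let $W^u_{per}(\Lambda)$ be the set of points having a prehistory which
tends to $\Lambda$ and {\it lies entirely in} $J_{per}\times\CC$.

\begin{thm}\label{ThmAcc}
If $f$ is Axiom A, then
$$
\Acc=\Lambda\cup A(C_{J_{per}})=\Lambda\cup W^u_{per}(\Lambda).
$$
\end{thm}

Proposition 3.4 in \cite{n1} gives the upper bound
$\Lambda\cup(W^u(\Lambda)\cap(J_{per}\times\CC))$. We will see that this bound can be
strictly larger. Theorem \ref{ThmAcc} reduces Theorem \ref{ThmN} $(a)$ to finitely many
components, and leads to a criterion involving only $\Lambda$.

\begin{thm}\label{ThmCrit}
If $f$ is Axiom A, the following are equivalent.\\
$(a)$ $\Acc=\Apt$.\\
$(b)$ Each of the finitely many components of $C_{J_{per}}$ lies in one $C_i$.\\
$(c)$ The map $z\mapsto\Lambda_z$, restricted to $J_{per}$, is continuous.
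\end{thm}

Continuity refers to the Hausdorff topology, in which $\emptyset$ is isolated. Condition
$(c)$ is the counterpart of Theorem E5.2 in \cite{dh2}, where $\Afull=\Apt$ is
characterized by continuity on all of $J_p$.

Next we compute $A(C_i)$. For $i,j\in I$, write $j\succeq i$ if $j=i$ or
$W^u(\Lambda_j)\cap W^s(\Lambda_i)\neq\emptyset$. Put $I_i=\{j\in I;\ j\succeq i\}$.

\begin{thm}\label{ThmACi}
If $f$ is Axiom A, then $\succeq$ is a partial order and, for each $i\in I$,
$$
\ovl{C_i}=\bigcup_{j\in I_i}C_j,\qquad
A(C_i)=\Big(\bigcup_{j\in I_i}W^u(\Lambda_j)\Big)\cap
\Big(\bigcup_{j\in I_i}W^s(\Lambda_j)\Big).
$$
More generally, if $I'\subset I$ and $C'=\bigcup_{j\in I'}C_j$ is closed, then $A(C')$
is given by the same formula with $I'$ in place of $I_i$.
\end{thm}

The inclusions ``$\subset$'' for $A(C_i)$ and $A(C')$ are Theorem 3.3 and Proposition
3.2 in \cite{n1}, where equality for $A(C')$ is left open.

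We turn to existence. Most of the work in this article goes into the next theorem.

\begin{thm}\label{ThmCycle}
Let $p$ be any hyperbolic polynomial of degree $d\geq2$, and let $z_0\in J_p$ be any
periodic point. Then there are $a,b\in\CC$ such that
$$
f(z,w)=(p(z),\,w^d+az+b)
$$
is Axiom A, the point $(z_0,0)$ is periodic, $\Lambda$ is its orbit, and every other
point of $C_{J_p}$ escapes to infinity.
\end{thm}

Examples with a single saddle fixed point were constructed over special real bases in
\cite{j,dj,dh1,n1}. Astorg \& Bianchi \cite{ab} give related vertically expanding
examples over $z^2-2$, in which two critical points are fixed and the others escape.
In Theorem \ref{ThmCycle} nothing is assumed on the shape of $J_p$ or on the period,
and $p$ is not replaced by an iterate. The parameters are found by an area estimate
and are not explicit.

There are four conceivable patterns:
\begin{center}
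\begin{tabular}{rl}
$(i)$ & $\Apt=\Acc=\Afull$,\\
$(ii)$ & $\Apt\neq\Acc=\Afull$,\\
$(iii)$ & $\Apt=\Acc\neq\Afull$,\\
$(iv)$ & $\Apt\neq\Acc\neq\Afull$.
\end{tabular}
\end{center}
The first three occur by \cite{dh1}. Theorem 1.6 in \cite{n1} gives $(iii)$ over certain
quartic bases whose Julia sets are neither connected nor totally disconnected. The
existence of $(iv)$ is stated there as unknown. We obtain the complete list over each
base.

\begin{thm}\label{ThmList}
Let $p$ be a hyperbolic polynomial. The patterns of the Axiom A skew products with base
$p$ are exactly\\
$(a)$ $(i)$ and $(ii)$, if $J_p$ is connected,\\
$(b)$ $(i)$ and $(iii)$, if $J_p$ is totally disconnected,\\
$(c)$ $(i)$, $(iii)$ and $(iv)$, otherwise.\\
In particular, $(iv)$ occurs in degree $d$ if and only if $d\geq3$.
\end{thm}

Finally, the order in Theorem \ref{ThmACi} obeys no restriction beyond the obvious one.
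The construction extends Sumi's example (\cite{n1}, Example 1.2), which has two related
saddle basic sets.

\begin{thm}\label{ThmOrder}
Let $m\geq1$. Every partial order on $\{0,\dots,m\}$ in which $0$ is a minimal element
is the order $\succeq$ of some Axiom A polynomial skew product.
\end{thm}

Statements from \cite{n1} are numbered as in its arXiv version. Nakane also discusses
these topics in the reports \cite{n2,n3}. Only their opening pages were available to me,
and the comparisons above are with \cite{n1}.

\section{Preliminaries}

Let $\pi(z,w)=z$, and let $A_p$ be the set of attracting periodic points of $p$ in $\CC$.
Put $J_z=\partial K_z$. For $Z=J_p$ or $A_p$, put
$$
J_Z=\ovl{\bigcup_{z\in Z}\{z\}\times J_z},\qquad
D_Z=\ovl{\bigcup_{n\geq1}f^n(C_Z)}.
$$
The set $J_2=J_{J_p}$ is a compact subset of $K$ with $f^{-1}(J_2)=J_2$.

\begin{thm}[\cite{j}, Theorems 3.1 and 8.2]\label{ThmJ}
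The map $f$ is Axiom A if and only if $p$ is hyperbolic, $D_{J_p}\cap J_2=\emptyset$ and
$D_{A_p}\cap J_{A_p}=\emptyset$.
\end{thm}

For Axiom A maps we use the following facts. They are in \cite{j}, Section 8 and the
Appendix, and in \cite{dh1}, Section 2 and Lemma 3.6. See also \cite{n1}, Section 2.

\vspace{2mm}\noindent
(P1) The non-wandering points in $X$ form the set $J_2\sqcup\Lambda$, and
$X\setminus J_2=\bigsqcup_{i\in I}W^s(\Lambda_i)$. Each $\Lambda_i$, $i\geq1$, is compact,
satisfies $f(\Lambda_i)=\Lambda_i$ and has a dense orbit.

\vspace{1mm}\noindent
(P2) There is $n_*\geq1$ such that $|(Q_z^{n_*})'(w)|\leq1/2$ near $\Lambda$. Hence each
$W^s(\Lambda_i)$ is open in every fiber. So a vertical disk in $X\setminus J_2$ lies in a
single $W^s(\Lambda_i)$.

\vspace{1mm}\noindent
(P3) $W^u(\Lambda_i)\cap W^s(\Lambda_i)=\Lambda_i$, and $\succeq$ has no cycle through
distinct indices.

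\vspace{1mm}\noindent
(P4) Local unstable manifolds of points of $\Lambda$ are graphs over the $z$-plane.
Hence, for $i\geq1$, the forward invariant set $\pi(W^u(\Lambda_i))$ contains a nonempty
open part of $J_p$, and therefore all of $J_p$.

\begin{lem}[\cite{n1}, Proposition 3.1 and Lemma 3.3]\label{LemN}
Let $f$ be Axiom A.\\
$(a)$ For $i\neq j$, the conditions $j\succeq i$, $\ovl{C_i}\cap C_j\neq\emptyset$ and
$\ovl{W^s(\Lambda_i)}\cap W^s(\Lambda_j)\neq\emptyset$ are equivalent.\\
$(b)$ If $C\subset C_i$ is closed, then $A(C)\subset\Lambda_i$.
\end{lem}

We also need some properties of the base.

\begin{lem}\label{LemBase}
Let $p$ be hyperbolic.\\
$(a)$ $J_{per}$ has finitely many components, and every component of $J_p$ which is not a
point is eventually mapped into $J_{per}$.\\
$(b)$ The map $p:J_{per}\to J_{per}$ is open.\\
$(c)$ If $J_p$ is not totally disconnected, $J_{per}$ contains a periodic point.\\
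$(d)$ If $J_p$ is disconnected, $J_p\setminus J_{per}$ contains a periodic point.
\end{lem}
\begin{proof}
Everything is clear if $J_p$ is connected. Otherwise we use the theorem in Section 5 of
\cite{qy}: a component of $K_p$ which is not a point eventually falls on a cycle of
components containing a critical point. The components of $J_p$ are the boundaries of
those of $K_p$, so $(a)$ follows. The set $p^{-1}(J_{per})$ is a finite union of
components of $J_p$, so $J_{per}$ is open in it. This gives $(b)$. Each component of
$J_{per}$ is the Julia set of a polynomial-like restriction of an iterate of $p$, which
gives $(c)$. Finally, a disconnected Julia set has infinitely many components. Thus
$J_{per}$ is a proper closed subset of $J_p$, and $(d)$ follows from the density of
periodic points.
\end{proof}

\section{Proofs of Theorems}

\subsection{Proofs of Theorems \ref{ThmAcc} and \ref{ThmCrit}}

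Our lower bounds come from Fatou's classical argument, applied along a single prehistory.
Related arguments appear in the proofs of Proposition 3.8 and Theorem 1.1 in \cite{dh1}.
What matters here is that we know over which points the critical points lie.

\begin{lem}\label{LemFatou}
Let $x_{-n}=(z_{-n},w_{-n})$, $n\geq0$, be a prehistory in $X$ tending to $\Lambda$, and
let $B$ be a vertical disk centered at $x_0$. Then, for infinitely many $n$, there is a
point $c\in C_{J_p}$ over $z_{-n}$ with $f^n(c)\in B$.
\end{lem}
\begin{proof}
Suppose there is no such point for $n>N$. Take a vertical disk $B'$ centered at $x_{-N}$
with $f^N(B')\subset B$. For every $n\geq1$, the polynomial $Q^n_{z_{-N-n}}$ has no
critical value in $B'$. So it has an inverse branch on $B'$ sending $w_{-N}$ to
$w_{-N-n}$. These branches are uniformly bounded, because $f$ has an escape radius.
Hence their derivatives at $w_{-N}$ are bounded. This contradicts (P2), which gives
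$(Q^n_{z_{-N-n}})'(w_{-N-n})\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAcc}]
Over a component $J$ of $J_p$, the map $\pi:C_J\to J$ is open, closed and at most
$(d-1)$-to-one. Every nonempty open and closed subset of $C_J$ therefore projects onto
$J$, so $C_J$ has at most $d-1$ components. Thus $C_{J_{per}}$ is a finite union of
components of $C_{J_p}$. With Lemma \ref{LemFatou}, we get
$$
W^u_{per}(\Lambda)\subset A(C_{J_{per}})\subset\Acc.
$$

Now let $C$ be any component of $C_{J_p}$. If it lies over a point component of $J_p$,
it is a point and $A(C)\subset\Lambda$. Otherwise $A(C)\subset J_{per}\times\CC$ by Lemma
\ref{LemBase} $(a)$. Since $f$ is proper, each point of $A(C)$ has a preimage in $A(C)$,
hence a prehistory in $A(C)$. This prehistory is bounded. Its limit points are
non-wandering and lie in $D_{J_p}$, so they lie in $\Lambda$ by (P1) and Theorem
\ref{ThmJ}. Therefore $A(C)\subset W^u_{per}(\Lambda)$.

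In particular $W^u_{per}(\Lambda)=A(C_{J_{per}})$, and this set is closed. It follows that
$\Acc\subset\Lambda\cup W^u_{per}(\Lambda)$. Since $\Lambda=\Apt\subset\Acc$, equality
holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCrit}]
Theorem \ref{ThmN} $(a)$ gives $(a)\Rightarrow(b)$. The converse follows from Theorem
\ref{ThmAcc} and Lemma \ref{LemN} $(b)$. Put $X'=J_{per}\times\CC$. We show that $(b)$
and $(c)$ are both equivalent to

\vspace{1mm}
\noindent $(d)$ $W^s(\Lambda_i)\cap X'$ is open in $X'$ for each $i\in I$.
\vspace{1mm}

\noindent
For $i=0$, openness always holds. For $i\geq1$, it suffices to check it at points
$y\in\Lambda_i\cap X'$ having a prehistory in $\Lambda_i\cap X'$, because every orbit in
$W^s(\Lambda_i)\cap X'$ accumulates on such a point. Fix such a point $y$, and a bidisk
$B$ centered at $y$ and disjoint from $J_2$. By (P2), it suffices to show that the slice
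of $B$ over each $z\in J_{per}$ near $\pi(y)$ meets $W^s(\Lambda_i)$.

This is immediate under $(c)$. Assume $(b)$. By Lemma \ref{LemFatou}, there are
$c\in C_{J_{per}}$ and $n$ such that $f^n(c)$ lies in $B$ and in the fiber of $y$. Then
$c\in C_i$ by (P2). By $(b)$, a neighborhood of $c$ in $C_{J_{per}}$ lies in $C_i$. The
map $\pi\circ f^n:C_{J_{per}}\to J_{per}$ is open by Lemma \ref{LemBase} $(b)$, and the
claim follows.

Conversely, assume $(d)$. Then $(b)$ holds by connectedness. Let $x\in\Lambda_i\cap X'$,
and let $z_n\to\pi(x)$ in $J_{per}$. By (P4), there are points $x_n\in W^u(\Lambda_i)$
over $z_n$ tending to $x$. For large $n$ they lie in $W^s(\Lambda_i)$ by $(d)$, hence in
$\Lambda_i$ by (P3). So $z\mapsto\Lambda_z$ is lower semicontinuous on $J_{per}$. It is
upper semicontinuous because $\Lambda$ is compact.
\end{proof}

\subsection{Proof of Theorem \ref{ThmACi}}

Put $S_i=\ovl{W^s(\Lambda_i)}$. Since $f$ is open and $W^s(\Lambda_i)$ is completely
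invariant, $f^{-1}(S_i)=S_i$.

\begin{lem}\label{LemClosure}
We have $S_i\cap C_{J_p}=\ovl{C_i}$ and $S_i\setminus J_2=\bigcup_{j\in I_i}W^s(\Lambda_j)$.
\end{lem}
\begin{proof}
Let $(z,w)\in S_i\setminus J_2$, and take $(z_n,w_n)\in W^s(\Lambda_i)$ tending to it.
Let $B$ be a small closed disk centered at $w$. For large $n$, the disk $\{z_n\}\times B$
avoids $J_2$ and contains $(z_n,w_n)$, so it lies in $W^s(\Lambda_i)$. Hence
$\{z\}\times B\subset S_i$. If $q_z'(w)=0$, these disks contain critical points tending
to $(z,w)$. Since $C_{J_p}\cap J_2=\emptyset$, this proves the first equality.

Next we claim that
\begin{equation}\label{EqSat}
x\in W^s(\Lambda),\quad A(x)\cap S_i\neq\emptyset\quad\Longrightarrow\quad x\in S_i.
\end{equation}
Replacing $x=(z,w)$ by an iterate, we may assume that its orbit stays very close to
$\Lambda$. Suppose $f^{n_\nu}(x)\to y\in S_i\cap\Lambda$. As $p$ is expanding on $J_p$,
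we can pull $\pi(y)$ back along the orbit of $z$. This gives $z^\nu\in J_p$ with
$$
p^{n_\nu}(z^\nu)=\pi(y),\qquad
\delta_\nu:=\max_{n\leq n_\nu}|p^n(z^\nu)-p^n(z)|\to0.
$$
Put $e_n=|Q^n_{z^\nu}(w)-Q^n_z(w)|$. By (P2), $e_{n+n_*}\leq e_n/2+O(\delta_\nu)$ as long
as $e_n$ is small and $n+n_*\leq n_\nu$. Since $e_0=0$, we get $e_n=O(\delta_\nu)$ for all
$n\leq n_\nu$. Thus $f^{n_\nu}(z^\nu,w)$ tends to $y$ within the fiber of $y$. By the
first paragraph it lies in $S_i$ for large $\nu$. Hence $(z^\nu,w)\in S_i$, and
(\ref{EqSat}) follows.

Suppose $S_i$ meets $W^s(\Lambda_j)$, where $j\geq1$. Being closed and invariant, it meets
$\Lambda_j$. Applying (\ref{EqSat}) to a point with a dense orbit in $\Lambda_j$ gives
$\Lambda_j\subset S_i$. Applying it again gives $W^s(\Lambda_j)\subset S_i$. Also, $S_i$
does not meet $W^s(\Lambda_0)$ unless $i=0$. The second equality now follows from (P1)
and Lemma \ref{LemN} $(a)$.
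\end{proof}

The lemma gives the formula for $\ovl{C_i}$. It also shows that $j\succeq i$ if and only
if $S_j\subset S_i$. So $\succeq$ is transitive, and it is a partial order by (P3).

By Theorems \ref{ThmDH} and \ref{ThmJ}, $A(C_i)\subset W^u(\Lambda)\cap(S_i\setminus J_2)$.
Conversely, let $x\in W^u(\Lambda)\cap W^s(\Lambda_j)$ with $j\in I_i$. Small vertical
disks centered at $x$ lie in $W^s(\Lambda_j)$. So the critical points given by Lemma
\ref{LemFatou} belong to $C_j$, and
$x\in A(C_j)\subset A(\ovl{C_i})=A(C_i)$. Therefore
$$
A(C_i)=W^u(\Lambda)\cap\bigcup_{j\in I_i}W^s(\Lambda_j).
$$
If a point of this set lies in $W^u(\Lambda_l)$, then $l\succeq j\succeq i$ for some $j$,
so $l\in I_i$. This proves the formula for $A(C_i)$.

If $C'$ is closed, Lemma \ref{LemN} $(a)$ shows that $I_i\subset I'$ for all $i\in I'$.
Taking the union over $i\in I'$, we get
$A(C')=W^u(\Lambda)\cap\bigcup_{j\in I'}W^s(\Lambda_j)$, and we conclude in the same
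way. \qed

\subsection{Proof of Theorem \ref{ThmCycle}}

We may assume $z_0=0$. Let $k$ be its period and $\lam=(p^k)'(0)$, and fix a value of
$\log\lam$. We consider
$$
f(z,w)=\big(p(z),\ \eps^{-1}(w^d+z+\eta)\big)
$$
with small $\eps$ and $\eta$. Rescaling $w$ puts this map in the required form.

First we choose $\eta$ so that $(0,0)$ is periodic. After magnification, $f^k$ near this
point is close to the model $(u,W)\mapsto(\lam u,W^d+u)$. In the model, critical orbits
escape quickly, except over a set of dimension zero. Since $J_p$ has dimension less than
two, we can make its magnified copy miss this set. If $k>1$, an orbit which escapes in
the model can still fall into another part of $K$. We remove the parameters where this
happens by an area estimate. The use of small dimension to exclude parameters is in the
spirit of Palis \& Takens \cite{pt}.

The constants in $O(\cdot)$ depend only on $p$, $z_0$ and the fixed choices made below.
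They do not depend on the parameter or on the orbit considered.

Fix $R\geq1$ with $R^d\geq2(1+\max_{K_p}|z|)$. If $|\eps|\leq1/4$ and $|\eta|\leq1$, then
$|q_z(w)|\geq2|w|$ for $z\in K_p$ and $|w|\geq R$. Hence bounded orbits stay in
$\{|w|<R\}$.

\begin{lem}\label{LemReturn}
There are a holomorphic function $\eta=\eta(\eps)=O(\eps)$ for which $Q_0^k(0)=0$, a
constant $\kappa\neq0$, and finitely many pairs $(j_\omega,b_\omega)$ with
$1\leq j_\omega<k$ and $b_\omega\neq0$, having the following property. If $z=O(\eps)$ and
$w'=Q_z^k(w)$ satisfies $|w'|<R$, then $w^d+z(1+O(\eps))$ is equal either to
$\kappa\eps^kw'(1+O(\eps))$, or to $b_\omega\eps^{j_\omega}(1+O(\eps))$ for some $\omega$.
\end{lem}
\begin{proof}
For $1\leq j<k$, let $\rho_{j,1},\dots,\rho_{j,d}$ be the branches of the $d$-th root near
$-p^j(0)\neq0$. For a word $\omega=(\omega_1,\dots,\omega_{k-1})$, put
$$
y_k=w',\qquad y_j=\rho_{j,\omega_j}(\eps y_{j+1}-p^j(z)-\eta),\qquad
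Y_\omega=\eps y_1-\eta.
$$
These functions are holomorphic for $|w'|<2R$ and small $z,\eps,\eta$. The equation
$Q_z^k(w)=w'$ holds if and only if $w^d+z=Y_\omega$ for some $\omega$.

Fix one word $o$. By the implicit function theorem, the condition that $Y_o$ vanish at
$z=w'=0$ determines $\eta(\eps)=O(\eps)$. The chain rule gives
$$
\partial_zY_\omega=O(\eps),\qquad
\partial_{w'}Y_\omega=\eps^k(\kappa_\omega+O(|\eps|+|z|)),\quad\kappa_\omega\neq0.
$$
Thus $Y_o=O(\eps z)+\kappa_o\eps^kw'(1+O(\eps))$, and we put $\kappa=\kappa_o$.

Let $\omega\neq o$, and let $j=j_\omega$ be the first place where these words differ.
At $z=w'=0$, the difference of the two values of $y_j$ tends to a nonzero limit as
$\eps\to0$. Each of the remaining $j$ steps multiplies this difference by $\eps$ times a
factor with a nonzero limit. Hence $Y_\omega=\eps^j(b_\omega+O(\eps))$ at $z=w'=0$, with
$b_\omega\neq0$. As $j<k$, the derivative estimates give
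$Y_\omega=O(\eps z)+b_\omega\eps^j(1+O(\eps))$ in general.
\end{proof}

Let $\ell(z)=z+O(z^2)$ be the linearizing coordinate, so that $\ell(p^k(z))=\lam\ell(z)$.
Fix a value of $\kappa^{-1/k}$. We introduce a parameter $s$ and new coordinates by
$$
\theta=\frac{d-1}{kd},\qquad \eps=\kappa^{-1/k}e^{-\theta s},\qquad
u=e^s\ell(z),\qquad W=e^{s/d}w.
$$
In the situation of Lemma \ref{LemReturn}, $f^k$ sends $(u,W)$ to $(\lam u,W')$, and one
of the following holds:
\begin{align}
W^d+u(1+O(\eps))&=W'(1+O(\eps)),\label{EqA}\\
W^d+u(1+O(\eps))&=B_\omega(1+O(\eps)).\label{EqB}
\end{align}
Here $B_\omega=e^sb_\omega\eps^{j_\omega}=\exp(\gamma_\omega s+\beta_\omega)$, where
$\beta_\omega$ is a constant and
\begin{equation}\label{EqGamma}
1/d\leq\gamma_\omega=1-j_\omega\theta\leq1-\theta.
\end{equation}

\vspace{2mm}
We now study the model $M(u,W)=(\lam u,W^d+u)$. Put $L=16|\lam|$ and
$$
V=\{|W|>L,\ |u|<4|\lam||W|\},\qquad V'=\{|W|>2L,\ |u|<2|\lam||W|\}.
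$$
On $V$ we have $|u/W^d|<4|\lam|/|W|<1/4$ and $|W^d+u|>12|\lam||W|$. Hence
$M(V)\subset V'$. Writing $(u_n,W_n)=M^n(u,W)$, we define the B\"ottcher function on $V$ by
$$
\Phi=We^{\Psi},\qquad \Psi(u,W)=\sum_{n\geq0}d^{-n-1}\log(1+u_n/W_n^d).
$$
Then
\begin{equation}\label{EqPhi}
\Phi\circ M=\Phi^d,\qquad|\Psi|\leq8|\lam|/|W|<1/2,\qquad\log|\Phi|>2.
\end{equation}
If $(u,W)\in V'$ and $|\delta|\leq1/2$, then $(u,We^\delta)\in V$. So Cauchy's estimate gives
\begin{equation}\label{EqLip}
\Phi(u,We^\delta)=\Phi(u,W)e^{O(\delta)}\qquad((u,W)\in V',\ |\delta|\leq1/4).
\end{equation}

The image of the critical line $W=0$ under $M^\mu$ is the graph of a polynomial
$\phi_\mu$, where
$$
\phi_0=0,\qquad\phi_{\mu+1}(\lam u)=\phi_\mu(u)^d+u.
$$
On the bidisk $\mathcal P=\{|u|\leq1/8,\ |W|\leq1/4\}$ we have $|W^d+u|\leq3/16$, and
$W\mapsto W^d$ is $\frac12$-Lipschitz. Hence $|\phi_\mu|\leq1/4$ on $\{|u|\leq1/8\}$, and
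$\phi_\mu$ converges uniformly there. By the recursion, it converges locally uniformly on
$\CC$ to an entire function $\phi_\infty$ with $M$-invariant graph. We let $\mu$ range
over the compact space $\ovl{\mathbb N}=\{0,1,2,\dots,\infty\}$.

\begin{lem}\label{LemModel}
There is a set $E\subset\CC^*$ of Hausdorff dimension zero with the following property.
If $u\in\CC^*\setminus E$ and $\mu\in\ovl{\mathbb N}$, then, for all large $n$, the point
$M^n(u,\phi_\mu(u))$ lies in $V'$ and the derivative of $\Phi(M^n(u,\phi_\mu(u)))$ with
respect to $u$ is nonzero.
\end{lem}
\begin{proof}
Let $E_\mu$ be the set of $u\neq0$ for which the orbit $(u_n,W_n)$ of $(u,\phi_\mu(u))$
never enters $V$. We first show that $E_\mu$ has dimension zero. Since
$\lam E_\mu\subset E_{\mu+1}$, it suffices to treat $|u|>L_1$, for a large constant
$L_1\geq4|\lam|L$ independent of $\mu$. For such $u\in E_\mu$ we have
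$|W_n|\leq|u_n|/(4|\lam|)$ for all $n\geq0$.

Write $u=e^v$, with $v$ in the half-plane $\mathbb H=\{\re v>\log L_1\}$. Let
$\chi_1,\dots,\chi_d$ be the branches of $(W'-e^v)^{1/d}$ on
$\{v\in\mathbb H,\ |W'|\leq|u|/4\}$. For large $L_1$ they satisfy
$$
|\chi_a|\leq|u|/(4|\lam|),\qquad|\partial_{W'}\chi_a|\leq|u|^{-1/2}.
$$
For a sequence ${\bf a}=(a_0,a_1,\dots)$ in $\{1,\dots,d\}$, the compositions
$$
\chi_{a_0}\big(v,\chi_{a_1}(v+\log\lam,\dots,\chi_{a_n}(v+n\log\lam,0)\dots)\big)
$$
therefore converge to a holomorphic function $\psi_{\bf a}$ on $\mathbb H$. It satisfies
$|\psi_{\bf a}^d+u|\leq|u|/4$. If ${\bf a}$ and ${\bf b}$ agree in the first $n$ places, then
\begin{equation}\label{EqThin}
|\psi_{\bf a}-\psi_{\bf b}|\leq|u|\,|\lam|^{n-n(n-1)/4}.
\end{equation}
If $v\in\mathbb H$ and $e^v\in E_\mu$, then $v$ is a zero of
$g_{\bf a}(v)=\phi_\mu(e^v)-\psi_{\bf a}(v)$ for some ${\bf a}$.

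No $g_{\bf a}$ vanishes identically. Otherwise $|\phi_\mu(u)^d+u|\leq|u|/4$ on a circle
centered at $0$. By Rouch\'e's theorem, $\phi_\mu^d$ would have exactly one zero inside,
counted with multiplicity, which is impossible as $d\geq2$.

Fix a compact disk in $\mathbb H$. The functions $g_{\bf a}$ form a compact family. By
Hurwitz's theorem and the minimum principle, there are $c>0$, an integer $h\geq1$ and
sets $Z_{\bf a}$ of at most $h$ points such that
$$
|g_{\bf a}(v)|\geq c\min\{1,\mathrm{dist}(v,Z_{\bf a})\}^h
$$
on this disk. Choose one sequence ${\bf a}$ for each initial word of length $n$. By
(\ref{EqThin}), for large $n$ all zeros of all $g_{\bf b}$ in the disk are covered by
$hd^n$ disks of radius $O(|\lam|^{-n^2/(8h)})$. Hence $E_\mu$ has dimension zero.

The open set $\CC^*\setminus E_\mu$ is therefore connected. On it,
$$
G_\mu(u)=d^{-n}\log|\Phi(M^n(u,\phi_\mu(u)))|\qquad(n\mbox{ large})
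$$
is a positive harmonic function. We have $\log^+\|M^n\|=O(d^n)$ on $\mathcal P$, and the
time which the orbit of $(u,\phi_\mu(u))$ spends in $\mathcal P$ tends to infinity as
$u\to0$. So $G_\mu(u)\to0$ as $u\to0$. Thus $G_\mu$ is not constant, and it has only
countably many critical points. Let $E$ be the union, over $\mu$, of the sets $E_\mu$ and
of these critical points.
\end{proof}

Near $0$, the set $\ell(J_p)$ coincides with a closed set $\mathcal J\subset\CC$
satisfying $\lam\mathcal J=\mathcal J$. The set
$\mathcal L=\{\zeta;\ e^\zeta\in\mathcal J\}$ has the periods $2\pi i$ and $\log\lam$.
A hyperbolic Julia set has upper box dimension less than two (see \cite{su,pu}). So there
is $\alpha>0$ such that, for $0<\delta<1$,
\begin{equation}\label{EqBox}
\begin{array}{l}
\mbox{the part of $\mathcal L$ in any unit disk is covered}\\
\mbox{by $O(\delta^{\alpha-2})$ disks of radius $\delta$.}
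\end{array}
\end{equation}
Cover $\log E$ by disks of radii $r_n<1$ with $\sum r_n^\alpha$ arbitrarily small. By
(\ref{EqBox}), the set of differences $\log E-\mathcal L$ meets each unit disk in area
$O(\sum r_n^\alpha)$. So it has area zero, and we can fix $s_0$ with
$$
e^{s_0}\mathcal J\cap E=\emptyset.
$$

Next we prepare some functions $F$ satisfying, on their domains,
\begin{equation}\label{EqExp}
|F(v)-F(v')|\geq(1-\theta/2)|v-v'|,\qquad\re F>2.
\end{equation}
The first is $F_*(v)=v+\Psi(\lam e^v,e^v)$, which is a logarithm of $\Phi(M(e^v,0))$.
By (\ref{EqPhi}) and Cauchy's estimate, there is $L'>2L$ such that
$|F_*'-1|\leq\theta/2$ on the half-plane $\re v\geq\log L'$. Hence (\ref{EqExp}) holds
there. Put
$$
\mathcal A=\{1/(8|\lam|)\leq|u|\leq L'\}.
$$

\begin{lem}\label{LemCompact}
There are $n_0\geq1$, $0<r<1$ and finitely many closed disks $\Gamma_i$ with the
following properties.\\
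$(a)$ If $|s-s_0|\leq r$, then $\mathcal A\cap e^s\mathcal J\subset\bigcup_i\exp(\Gamma_i)$.\\
$(b)$ For $v\in\Gamma_i$ and $\mu\in\ovl{\mathbb N}$, the point
$M^{n_0}(e^v,\phi_\mu(e^v))$ lies in $V'$. The value of $\Phi$ at this point has a
logarithm $F_{i,\mu}(v)$ which satisfies (\ref{EqExp}) on $\Gamma_i$ and is bounded
uniformly in $\mu$.
\end{lem}
\begin{proof}
Consider the two conditions
$$
M^n(u,\phi_\mu(u))\in V',\qquad
\big|u\,\partial_u\log\Phi(M^n(u,\phi_\mu(u)))\big|>2.
$$
They are open in $(\mu,u)$, and they persist when $n$ increases, because
$\Phi\circ M=\Phi^d$. By Lemma \ref{LemModel}, they hold for large $n$ at each point of the
compact set $\ovl{\mathbb N}\times(\mathcal A\cap e^{s_0}\mathcal J)$. So one $n_0$ works
on a neighborhood of this set. The derivatives are equicontinuous in $\mu$. Hence $(b)$
holds on a small disk around a logarithm of each point of
$\mathcal A\cap e^{s_0}\mathcal J$. The images of the interiors of finitely many of these
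disks cover $\mathcal A\cap e^{s_0}\mathcal J$. Since $\mathcal A$ is compact and
$\mathcal J$ is closed, $(a)$ holds for small $r$.
\end{proof}

For a large integer $N$, we let $s$ vary in the disk
$$
\Delta_N=\{|s-s_0-N\log\lam|\leq r\}.
$$
Since $\lam\mathcal J=\mathcal J$, the inclusion in Lemma \ref{LemCompact} $(a)$ holds for
all $s\in\Delta_N$. On $\Delta_N$ we have $s=O(N)$, the quantities $\eps$ and $1/B_\omega$
are exponentially small in $N$, and $|\eps|$ is comparable to $|\lam|^{-\theta N}$.
Choose an integer $\mu_N=O(N)$ with $2^{-\mu_N}\leq|\eps|$ on $\Delta_N$. Consider the
neighborhood
$$
\mathcal N=\{|u|<|\lam|^{-\mu_N-1}/8,\ |W|<1/4\}
$$
of $(0,0)$. We say that $s$ is {\it bad} if some point $(z,w)\in C_{J_p}\cup(\mathcal N\cap X)$
with $z\neq0$ has a bounded orbit.

\begin{prop}\label{PropExcl}
The bad parameters in $\Delta_N$ are contained in a set whose area tends to zero as
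$N\to\infty$.
\end{prop}
\begin{proof}
Let $s$ be bad, and let $(z,w)$ be as above. Then $z=O(\eps)$. This is clear in
$\mathcal N$, and for $w=0$ it follows from $|q_z(0)|<R$. Let $(u_n,W_n)$ be the
coordinates of $f^{kn}(z,w)$.

We follow this orbit until (\ref{EqB}) holds for the first time, say at $(u_n,W_n)$. At
that moment we {\it replace $W_{n+1}$ by $B_\omega$ and stop}. With this convention, every
step of the sequence satisfies (\ref{EqA}).

To apply Lemma \ref{LemReturn}, we need the base point to be $O(\eps)$ at each step. We
have checked this for $n=0$. At each later step considered below, either $u_n=O(1)$, or
$(u_n,W_n)\in V$. In the second case $|u_n|\leq4|\lam|R|e^{s/d}|$, so the base point is
$O(\eps^k)$. Thus the requirement is met in both cases.

We claim that there are a time $n_1$, a function
$$
F\in\{F_*\}\cup\{F_{i,\mu};\ \mu\leq\mu_N\mbox{ or }\mu=\infty\}
$$
and a point $v$ in its domain such that
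\begin{equation}\label{EqEntry}
(u_{n_1},W_{n_1})\in V,\qquad\Phi(u_{n_1},W_{n_1})=e^{F(v)+O(\eps)},\qquad
v-s\in\mathcal L.
\end{equation}
Moreover, if $F=F_*$, then $|\im v|\leq\pi$ and $\re v\leq\re s$.

Suppose first $|u_0|>L'$. Then $W_0=0$, so $W_1=u_0e^{O(\eps)}$. By (\ref{EqLip}), the
claim holds with $n_1=1$, $F=F_*$ and $e^v=u_0$.

Suppose next $0<|u_0|\leq L'$, and let $n'$ be the first time with $u_{n'}\in\mathcal A$.
As long as $(u_n,W_n)$ is bounded independently of $N$, (\ref{EqB}) is impossible, and
(\ref{EqA}) reads $W_{n+1}=W_n^d+u_n+O(\eps)$. If $n'>0$, the sequence therefore stays in
$\mathcal P$ up to time $n'$. Its vertical distance $e_n$ from any $M$-orbit in
$\mathcal P$ over the same points $u_n$ satisfies $e_{n+1}\leq e_n/2+O(\eps)$.

If $n'\leq\mu_N$, the starting point is not in $\mathcal N$, so $W_0=0$. We then compare
with the orbit $(u_n,\phi_n(u_n))$ and put $\mu=n'$. If $n'>\mu_N$, we compare with
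$(u_n,\phi_\infty(u_n))$ and put $\mu=\infty$. In both cases
$$
W_{n'}=\phi_\mu(u_{n'})+O(\eps).
$$
Since $u_{n'}\in\mathcal A\cap e^s\mathcal J$, we can write $u_{n'}=e^v$ with
$v\in\Gamma_i$ for some $i$. During the next $n_0$ steps the sequence stays bounded
independently of $N$, and the error stays $O(\eps)$. By (\ref{EqLip}), the claim holds
with $n_1=n'+n_0$ and $F=F_{i,\mu}$.

From time $n_1$ on, (\ref{EqA}) gives $W_{n+1}=(W_n^d+u_n)e^{O(\eps)}$. So the sequence
stays in $V$, and by (\ref{EqPhi}) and (\ref{EqLip}),
$$
|W_{n+1}|\geq2|W_n|,\qquad\Phi(u_{n+1},W_{n+1})=\Phi(u_n,W_n)^de^{O(\eps)}.
$$
The true orbit is bounded, so the sequence must stop. Say it ends with
$W_{n_1+t}=B_\omega$, where $t\geq0$. At this last point $\Phi=B_\omega e^{O(1/B_\omega)}$.
Hence, for some integer $\nu$,
$$
d^tF(v)-\gamma_\omega s-\beta_\omega-2\pi i\nu=O(d^t\eps)+O(1/B_\omega).
$$
Taking real parts and using $\re F>2$, we get $d^t=O(N)$. Since $F(v)=O(N)$, we then get
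$\nu=O(N^2)$. So there is a constant $c>0$ such that, for large $N$,
\begin{equation}\label{EqBad}
|d^tF(v)-\gamma_\omega s-\beta_\omega-2\pi i\nu|\leq\delta:=e^{-cN}.
\end{equation}

There are $O(N^4)$ choices of $(F,t,\omega,\nu)$. Fix one. As $s$ runs over the bad
parameters belonging to this choice, $\zeta=v-s$ stays in a part of $\mathcal L$ covered
by $O(N)$ unit disks. By (\ref{EqBox}), this part is covered by $O(N\delta^{\alpha-2})$
disks of radius $\delta$. Suppose that $(s,v)$ and $(s',v')$ both satisfy (\ref{EqBad}),
and that $v-s$ and $v'-s'$ lie in the same one of these disks. By (\ref{EqExp}) and
(\ref{EqGamma}),
$$
(1-\theta/2)(|s-s'|-2\delta)\leq d^t|F(v)-F(v')|\leq(1-\theta)|s-s'|+2\delta.
$$
Hence $|s-s'|\leq8\delta/\theta$, and each disk accounts for an area $O(\delta^2)$ of
parameters. The total area is $O(N^5e^{-c\alpha N})$.
\end{proof}

To finish the proof of Theorem \ref{ThmCycle}, take $N$ large and a parameter
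$s\in\Delta_N$ which is not bad. Then $(0,0)$ is periodic, and all other points of
$C_{J_p}=J_p\times\{0\}$ escape. We check the conditions of Theorem \ref{ThmJ}.

The finite set $A_p$ does not contain $0$. So $|q_z(0)|\geq R$ for $z\in A_p$ when $N$ is
large, and $D_{A_p}\cap J_{A_p}=\emptyset$.

The point $w=0$ is a superattracting fixed point of $Q_0^k$. Choose $r_2$, and then $r_1$,
so small that the bidisk $\{|\ell(z)|\leq r_1,\ |w|\leq r_2\}$ lies in $\mathcal N$, its
slice over $0$ lies in the interior of $K_0$, and $|Q_z^k(w)|\leq r_2$ on it. Let
$\mathcal N'$ be its intersection with $X$. A point of $X$ near $\mathcal N'$ either
escapes, or lies over $0$ in the interior of $K_0$. Hence $\mathcal N'\cap J_2=\emptyset$.
The compact set
$$
Y=\ovl{C_{J_p}\setminus\mathcal N'}\ \cup\ \big(\mathcal N'\cap\{|\ell(z)|\geq r_1/|\lam|\}\big)
$$
consists of escaping points, so it escapes uniformly. Also
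$f^k(\mathcal N'\setminus Y)\subset\mathcal N'$. Therefore
$$
\bigcup_{0\leq j<k}f^j(\mathcal N')\ \cup\ \bigcup_{n\geq0}f^n(Y)
$$
is closed and forward invariant, contains $C_{J_p}$, and is disjoint from $J_2$. Thus
$D_{J_p}\cap J_2=\emptyset$, and $f$ is Axiom A. By Theorem \ref{ThmDH}, $\Lambda=\Apt$ is
the orbit of $(0,0)$. \qed

\subsection{Proof of Theorem \ref{ThmList}}

If $J_p$ is connected, then $J_{per}=J_p$, and Theorem \ref{ThmAcc} gives $\Acc=\Afull$.
If $J_p$ is totally disconnected, then $J_{per}=\emptyset$, and it gives $\Acc=\Apt$.
Theorem \ref{ThmN} $(b)$ excludes $(ii)$ whenever $J_p$ is disconnected. So no pattern
outside the list occurs.

The product $(p(z),w^d)$ has pattern $(i)$. Now let $f$ be given by Theorem \ref{ThmCycle}
for a periodic point $z_0$. Then $\Apt$ is finite, while $\Afull$ meets every fiber over
$J_p$ by (P4).

If $z_0\notin J_{per}$, then $C_{J_{per}}\subset C_0$. By Theorem \ref{ThmCrit}, $f$ has
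pattern $(iii)$. If $z_0\in J_{per}$, the component of $C_{J_p}$ through $(z_0,0)$ meets
both $C_0$ and $C_1$, so $\Apt\neq\Acc$. In this case $\Acc$ lies over $J_{per}$, by
Theorem \ref{ThmAcc}. Hence $f$ has pattern $(ii)$ if $J_p$ is connected, and pattern
$(iv)$ if it is not. Lemma \ref{LemBase} $(c)$, $(d)$ provides the periodic points needed
in each case.

A quadratic Julia set is connected or totally disconnected, so $(iv)$ requires $d\geq3$.
For $d\geq3$, take $p(z)=z^2+\tau z^d$ with small $\tau\neq0$. The critical point $0$ is
fixed. The other critical values have size comparable to $|\tau|^{-2/(d-2)}$, whereas
$K_p$ has size $O(|\tau|^{-1/(d-2)})$, so they escape. Thus $p$ is hyperbolic and falls
under case $(c)$. \qed

\vspace{2mm}
In case $(c)$ with $z_0\notin J_{per}$, the set $\Acc=\Lambda$ has no point over $J_{per}$,
although $W^u(\Lambda)$ meets every fiber over $J_{per}$. So the restriction on
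prehistories in Theorem \ref{ThmAcc} cannot be dropped.

\subsection{Proof of Theorem \ref{ThmOrder}}

Denote the given order by $\unrhd$. Put $P(w)=((m+1)w-w^{m+1})/m$. Its critical points
$a_1,\dots,a_m$ are the $m$-th roots of unity, and they are fixed. Put $a_0=\infty$, and let
$\mathcal B_i$ be the basin of $a_i$. The union $\mathcal B$ of these basins is open and
dense.

Let $\Sigma$ be the set of maps $\sigma:I\to I$ such that $i\unrhd\sigma(i)$ for all $i$.
Each of them fixes $0$. Choose distinct points $z_\sigma\in\CC$, $\sigma\in\Sigma$. By
interpolation, for a large integer $e$ there is a polynomial $h(z,w)$, equal to $w^e$ plus
terms of total degree less than $e$, such that $h(z_\sigma,a_i)\in\mathcal B_{\sigma(i)}$
for all $\sigma$ and all $i\geq1$. After adding a small constant to $h$, we may assume that
all critical values of the maps $h(z_\sigma,\cdot)$ lie in $\mathcal B$.

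Choose small disjoint closed disks $U_\sigma$ around the points $z_\sigma$, and small
disjoint closed disks $H_i$ around the points $a_i$ in the sphere. We may assume
$h(U_\sigma\times H_i)\subset\mathcal B_{\sigma(i)}$, and that the critical values of
$h(z,\cdot)$ lie in $\mathcal B$ for $z\in U_\sigma$. Let $H_i'$ be a strictly smaller
concentric closed disk. For large $n$, the polynomial $q=P^n\circ h$ satisfies
$$
q(U_\sigma\times H_i)\subset H'_{\sigma(i)},
$$
and the critical values of $q_z$ lie in $\bigcup_iH_i'$ for all $z\in\bigcup_\sigma U_\sigma$.
Its degree in $w$ and its total degree are both $d=e(m+1)^n$.

Take $p(z)=T\prod_{b=1}^d(z-\xi_b)$, where the distinct points $\xi_b$ lie in the interiors
of the disks $U_\sigma$, at least one in each. For large $T$, all critical points of $p$
escape, $J_p\subset\bigcup U_\sigma$, and $p|_{J_p}$ is conjugate to the full shift on the
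symbols $b$. We say that $b$ has type $\sigma$ if $\xi_b\in U_\sigma$.

Put $f=(p,q)$. The set $J_p\times\bigcup_i\mathrm{int}\,H_i$ is forward invariant, so by
Montel's theorem it avoids $J_2$. It contains $D_{J_p}$, and $A_p=\emptyset$. Hence $f$ is
Axiom A.

The fiber maps from $\mathrm{int}\,H_i$ to $\mathrm{int}\,H_{\sigma(i)}$ uniformly contract
the hyperbolic metrics. Let $i\geq1$. Each two-sided sequence of symbols whose types fix $i$
is therefore the itinerary of a unique full orbit in $J_p\times H_i$, which depends
continuously on the sequence. Let $\Lambda_i$ be the union of these orbits. As a factor of
a full shift, it is compact and transitive, and its periodic points are dense. They are
saddles.

Conversely, every saddle cycle in $X$ attracts a point of $C_{J_p}$, so it lies in
$J_p\times\bigcup_{i\geq1}H_i$. Along an orbit, the index of the disk $H_i$ can only descend
in the order $\unrhd$. So it is constant along a cycle. Thus $\Lambda_1,\dots,\Lambda_m$ are
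exactly the saddle basic sets. The same monotonicity shows that $j\succeq i$ implies
$j\unrhd i$.

Finally, let $j\unrhd i$ with $j\neq i$, so that $j\geq1$. Take a two-sided itinerary all of
whose symbols have the identity as their type, except for one whose type sends $j$ to $i$.
By the contraction, it is the itinerary of a full orbit which lies in $J_p\times H_j$ in the
past and in $J_p\times H_i$ in the future. This orbit belongs to
$W^u(\Lambda_j)\cap W^s(\Lambda_i)$. Hence $j\succeq i$. \qed

\vspace{2mm}
The degree in Theorem \ref{ThmOrder} cannot be bounded independently of the order. Indeed,
let $\beta\in J_p$ be a fixed point. If $j\geq1$ is minimal, then
$W^u(\Lambda_j)\cap X\subset W^s(\Lambda_j)$. By (P4), $\Lambda_j$ then contains an attracting
cycle of $q_\beta$. So an Axiom A map of degree $d$ has at most $d-1$ minimal indices other
than $0$.

\end{document}
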